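# A short proof of well-posedness for reflecting diffusions at a conical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Kurtz proved a reverse ergodic theorem for inhomogeneous killed Markov chains. They used it to show that an obliquely reflecting diffusion in a domain with one conical point is well posed. We give short proofs of both theorems, the second under weaker hypotheses. Itô's formula shows that the diffusion leaves a thin boundary layer before its distance to the vertex changes much. This upgrades the classical interior Harnack inequality to a Harnack inequality on small spheres about the vertex, which determines the resolvent of every solution.

## 1. Introduction

### 1.1 Statements

Let $d\ge2$. Write $B_r$ for the open ball of radius $r$ about $0$ in $\mathbb R^d$, and $\mathbb S$ for the unit sphere.

**(C1)** $D$ is a bounded domain, $0\in\partial D$, and $\partial D\setminus\{0\}$ is $C^1$ with inward unit normal $n$. The vector field $g$ is locally Lipschitz on $\mathbb R^d\setminus\{0\}$, with $|g|=1$ and $g\cdot n>0$ on $\partial D\setminus\{0\}$. The coefficients $b,\sigma$ are Lipschitz and $\sigma(0)$ is invertible.

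**(C2)** There is a connected open set $\mathcal S\subset\mathbb S$ with nonempty $C^2$ boundary (for $d=2$, an arc of length less than $2\pi$) whose cone $K=\{rz:r>0,\ z\in\mathcal S\}$ approximates $D$ as follows.

- The Hausdorff distance between $\overline D\cap\partial B_r$ and $\overline K\cap\partial B_r$ is $o(r)$.
- There is a continuous unit field $\bar g$ on $\partial\mathcal S$ with $\bar g\cdot n^K>0$, where $n^K$ is the inward unit normal of $K$, such that
$$\Big|\frac{x}{|x|}-\bar x\Big|+|n(x)-n^K(\bar x)|+|g(x)-\bar g(\bar x)|\to0\qquad\text{as }x\to0\text{ in }\partial D.$$
Here $\bar x$ is a point of $\partial\mathcal S$ nearest to $x/|x|$.

For $x\in\partial D\setminus\{0\}$ let $G(x)=[0,\infty)\,g(x)$. Let $G(0)$ be the closed convex cone generated by $\bar g(\partial\mathcal S)$. By (C2), the set
$$\Xi=\{(x,p)\in\partial D\times\mathbb S:\ p\in G(x)\}$$
is compact.

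**(C3)** $G(0)\cap K\neq\emptyset$, and some vector $e$ satisfies $e\cdot p>0$ for all nonzero $p\in G(0)$.

A *solution* is a continuous adapted $\overline D$-valued process $X$, on a filtered probability space with a Brownian motion $W$, such that
$$X_t=X_0+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\gamma_s\,d\ell_s,\qquad (X_s,\gamma_s)\in\Xi\quad d\ell\text{-a.e.}\tag{1}$$
Here $\ell$ is continuous, adapted and nondecreasing with $\ell_0=0$, and $\gamma$ is progressively measurable.

Costantini and Kurtz [CK] state their theorem for a constrained martingale problem. Put $Af=b\cdot\nabla f+\frac12\operatorname{tr}(\sigma\sigma^T\nabla^2f)$. A *controlled solution* is an adapted triple $(Y,\lambda,\Lambda)$ with the following properties.

- $Y$ is càdlàg in $\overline D$, and $\lambda$ is nonnegative and nondecreasing.
- $\Lambda$ is a random measure on $[0,\infty)\times\mathbb S$ carried by $\{(s,p):(Y_s,p)\in\Xi\}$, and $\lambda_t+\Lambda([0,t]\times\mathbb S)=t$.
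- For every $f$ that is $C^2$ near $\overline D$, the following process is a martingale:
$$f(Y_t)-f(Y_0)-\int_0^tAf(Y_s)\,d\lambda_s-\int_{[0,t]\times\mathbb S}p\cdot\nabla f(Y_s)\,\Lambda(ds,dp).\tag{2}$$

Let $\lambda^{-1}(t)=\inf\{s:\lambda_s>t\}$. If this time change is finite and turns the processes (2) into local martingales, then $Y\circ\lambda^{-1}$ is a *natural solution* of the constrained martingale problem.

**Theorem A.** *Assume (C1) and (C2).*

*(a) Two solutions of (1) with the same initial law have the same law, and every solution is strong Markov.*

*Assume also (C3).*

*(b) Every solution of (1) is a natural solution. Every natural solution solves (1) on an extension of its probability space.*

*(c) A solution exists for every initial law on $\overline D$.*

*Hence, for every initial law, the natural solution exists, is unique in law, and is strong Markov.*

Conditions 3.1, 3.3 and 3.6 of [CK] imply (C1)–(C3). Theorem A therefore contains their existence and uniqueness theorem (Theorem 3.25), together with their Theorems 3.18 and 3.23. The next statement contains their reverse ergodic theorem (Theorem 2.4).

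**Theorem B.** *For $k\ge1$ let $Q_k$ be a sub-probability kernel from a measurable space $E_k$ to $E_{k-1}$. Put $h_0=1$ and $h_k=Q_kh_{k-1}$. Suppose there are $c_0,\epsilon_0>0$ such that, for all $k\geq 1$,*

*(i) $\inf h_k\ge c_0\sup h_k$;*

*(ii) the measure $Q_k(x,\cdot)\wedge Q_k(y,\cdot)$ has mass at least $\epsilon_0$ for all $x,y\in E_k$.*

*Then $\inf h_k>0$. For each bounded measurable $f$ on $E_0$ there is a number $C(f)$ such that, for all $k$ and all probability measures $\mu$ on $E_k$,*
$$\Big|\frac{\mu(Q_k\cdots Q_1f)}{\mu(Q_k\cdots Q_11)}-C(f)\Big|\le(1-c_0\epsilon_0)^k(\sup f-\inf f).$$

### 1.2 Previous work and what is new

Reflecting Brownian motion with radially constant reflection was characterized by Varadhan and Williams [VW] in a wedge and by Kwon and Williams [KW] in a smooth cone. The latter used a Krein–Rutman argument of Bass and Pardoux [BP]. Kwon [Kw] and DeBlassie [DB] allowed variable reflection in cones and wedges.

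For a curved domain with a conical point and variable coefficients, the best result I know is [CK], and I know of no other proof of it. The later paper [CK2] applies it to planar domains, and [Co] adapts its method to piecewise smooth cones. The proof in [CK] uses:

1. a Markov selection theorem;
2. the homogeneous harmonic function of [KW], and a proof that its exponent satisfies $\alpha^*<1$;
3. barriers built from that function according to the sign of $\alpha^*$;
4. a scaling limit, with the uniqueness and support theorems of [KW];
5. a coupling lemma;
6. Theorem B.

**The proof of Theorem A below uses none of these.** They are replaced by an elementary estimate (Lemma 2), a one-line recursion (Proposition 3), and a ratio argument that applies directly to solutions not known to be Markov (Proposition 4). The only added tool is the textbook interior theory of elliptic equations, which involves neither reflection nor the vertex.

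The hypotheses also become weaker. No rates are needed in (C2). The boundary $\partial\mathcal S$ need only be $C^2$, and $\bar g$ only continuous. Neither $K$ nor $D$ need lie locally in a half-space, and uniqueness for (1) does not need (C3).

Several ideas are borrowed. Absorbing a boundary layer by iteration is familiar from proofs of the boundary Harnack principle; see for example [DS]. Passing from a Harnack inequality to limits of ratios is classical in potential theory. Harnack inequalities for oblique derivative problems are known [L], but we do not use them. The excursion decomposition and the restarting construction in Section 5 follow [CK], and the slowed clock is due to Kurtz. The proof of (6) is that of [TW]. Theorem B is proved by the classical oscillation argument of Doeblin and Hopf (see [H]), in place of the normalized kernels and total variation lemmas of [CK].

### 1.3 Results used

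Besides standard stochastic calculus and weak convergence, we use two results. The first is also the starting point of [CK].

**(F1) Smooth domains** ([DI], Case 2 with one face). Consider a bounded $C^1$ domain, a Lipschitz reflection field with positive inward normal component, and Lipschitz $b,\sigma$. Then the reflected equation has a strong solution, and it is pathwise unique.

**(F2) Interior elliptic theory** ([GT], Theorem 6.13 and Corollary 8.21). Let $O$ be a bounded smooth domain. Let $\mathcal L$ be a uniformly elliptic second-order operator on $O$ with Lipschitz coefficients and nonpositive zeroth-order term. For continuous boundary data, $\mathcal Lw=0$ has a solution in $C^2(O)\cap C(\overline O)$. For compact $\Gamma\subset O$, nonnegative solutions satisfy $\sup_\Gamma w\le H\inf_\Gamma w$. The constant $H$ depends only on $O$, $\Gamma$, the ellipticity constant, and bounds on the coefficients and their Lipschitz constants.

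## 2. The process killed at the vertex

Sections 2–4 assume only (C1) and (C2). Put $\Sigma_r=\overline D\cap\partial B_r$ and fix a unit vector $z\in K$. We first note that
$$\text{if }\Gamma\subset K\text{ is compact, then }r\Gamma\subset D\text{ for all small }r.\tag{3}$$
Indeed, we may enlarge $\Gamma$ so that it is connected and has nonempty interior. For small $r$, (C2) shows that $r\Gamma$ meets $\overline D$ and misses $\partial D$.

By (C2), small spheres about $0$ cross $\partial D$ transversally. Round off the corner of $D\cup B_\delta$ and modify $g$ by a partition of unity. This gives data as in (F1) that agree with $(D,g)$ outside $B_{2\delta}$. Letting $\delta\to0$, we obtain from each $x\in\overline D\setminus\{0\}$ a pathwise unique strong solution $\xi$ of (1), defined up to the lifetime
$$\zeta=\lim_{\delta\to0}\inf\{t:|\xi_t|\le\delta\}.$$
Call its law $P_x$. Since $\xi$ is a measurable function of its starting point and its Brownian motion, we have the usual restart property.

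**(R)** Let $X$ be any solution, or $\xi$ itself, and let $\tau$ be a stopping time. On the event that $X_\tau$ is defined and nonzero, the conditional law given $\mathcal F_\tau$ of $X_{\tau+\cdot}$ killed at $0$ is $P_{X_\tau}$.

Fix $\beta>0$, with the convention $e^{-\infty}=0$. For bounded Borel $f$ put
$$Uf(x)=E_x\int_0^\zeta e^{-\beta t}f(\xi_t)\,dt,\qquad Uf(0)=0.$$
Call a bounded Borel function $h$ on $\overline D\setminus\{0\}$ *harmonic near $0$* if, for some $R>0$,
$$h(x)=E_x[e^{-\beta T}h(\xi_T);\,T<\zeta]\tag{4}$$
whenever $0<|x|<R$ and the stopping time $T$ is at most the hitting time of $\Sigma_R$. These functions form a vector space. By (R), it contains $Uf$ whenever $f$ vanishes near $0$.

**Lemma 1.** *(a) For each compact $\Gamma\subset K$ there is $H_\Gamma\geq1$ with the following property. If $h$ is harmonic and nonnegative near $0$, then $\sup_{r\Gamma}h\le H_\Gamma\inf_{r\Gamma}h$ for all small $r$.*

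*(b) Let $f_R=\mathbf 1_{\{|y|>R\}}$. If $R$ is small, then $Uf_R(rz)>0$ for $0<r<R$.*

*Proof.* Let $O$ be a smooth domain with $\overline O\subset D$ and $\sigma$ invertible on $\overline O$. Let $T$ be its exit time and let $\psi\ge0$ be continuous on $\partial O$. By Itô's formula, the solution of $Aw=\beta w$ with boundary data $\psi$ is
$$w(x)=E_x[e^{-\beta T}\psi(\xi_T)].$$

(a) Fix a bounded smooth domain $O_1\supset\Gamma$ with closure in $K$. By (3), we may take $O=rO_1$ for small $r$. The function $y\mapsto w(ry)$ is annihilated on $O_1$ by
$$\tfrac12\operatorname{tr}\big(\sigma\sigma^T(ry)\nabla^2\big)+rb(ry)\cdot\nabla-\beta r^2,$$
so (F2) applies with a constant $H_\Gamma$ independent of $r$. As $\psi$ is arbitrary, the measures $E_x[e^{-\beta T};\xi_T\in\cdot\,]$ for $x\in r\Gamma$ are within a factor $H_\Gamma$ of one another. Integrate $h$ and use (4).

(b) Take for $O$ a thin neighbourhood of the segment $[rz,2Rz]$, and take $\psi\not\equiv0$ vanishing in $\overline B_R$. By Harnack's inequality, $w(rz)>0$. Thus, from $rz$, the process reaches $\{|y|>R\}$ before $\zeta$ with positive probability. By continuity it then spends positive time there. ∎

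## 3. A Harnack inequality on small spheres

Choose a $C^2$ function $\phi$ on $\mathbb S$ that is positive on $\mathcal S$, negative off $\overline{\mathcal S}$, and has nonzero gradient on $\partial\mathcal S$. Extend it by $\phi(ry)=r\phi(y)$. On $\partial K\setminus\{0\}$, the gradient $\nabla\phi$ is a positive multiple of $n^K$. The set
$$\Gamma_\epsilon=\{y:\tfrac12\le|y|\le2,\ \phi(y)\ge\epsilon\}$$
is a compact subset of $K$.

**Lemma 2.** *Let $T=\inf\{t:|\xi_t|\notin(r/2,2r)\text{ or }\phi(\xi_t)\ge\epsilon r\}$. There is a constant $C_0$ such that, for all small $\epsilon$, all $r$ small enough depending on $\epsilon$, and all $x\in\Sigma_r$,*
$$E_xT\le C_0\epsilon^2r^2,\qquad P_x(\xi_T\notin r\Gamma_\epsilon)\le C_0\epsilon.$$

*Proof.* The positive constants $c,C$ below do not depend on $\epsilon$, $r$ or $x$. We may assume $\phi(x)<\epsilon r$, since otherwise $T=0$ and $x\in r\Gamma_\epsilon$. Up to time $T$ the process then stays in
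$$\mathcal N=\{y\in\overline D:\ r/2\le|y|\le2r,\ \phi(y)\le\epsilon r\}.$$
For small $\epsilon$, and then small $r$,
$$|\phi|\le\epsilon r,\quad|\sigma^T\nabla\phi|^2\ge c,\quad|A\phi|\le C/r\quad\text{on }\mathcal N,\qquad g\cdot\nabla\phi\ge c\quad\text{on }\mathcal N\cap\partial D.$$
The first bound holds because (C2) gives $\phi(y)\ge-o(|y|)$ on $\overline D$. It forces $y/|y|$ to be near $\partial\mathcal S$, which gives the second because $\sigma(0)$ is invertible. The third follows from homogeneity. The fourth holds because $g(y)\cdot\nabla\phi(y)=\bar g(\bar y)\cdot\nabla\phi(\bar y)+o(1)$.

Apply Itô's formula to $(\phi+\epsilon r)^2$. On $\mathcal N$ we have $0\le\phi+\epsilon r\le2\epsilon r$. So the reflection term is nonnegative, and
$$A(\phi+\epsilon r)^2=|\sigma^T\nabla\phi|^2+2(\phi+\epsilon r)A\phi\ge c-4C\epsilon\ge c/2.$$
Hence $\frac c2E_x[T\wedge t]\le4\epsilon^2r^2$ for all $t$, which proves the first claim.

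Itô's formula for $\phi$ now gives
$$cE_x\ell_T\le2\epsilon r+(C/r)E_xT\le C\epsilon r.$$
By (1), therefore,
$$E_x|\xi_T-x|\le CE_xT+C(E_xT)^{1/2}+E_x\ell_T\le C\epsilon r.$$
If $\xi_T\notin r\Gamma_\epsilon$, then $|\xi_T|\in\{r/2,2r\}$, so $|\xi_T-x|\ge r/2$. Markov's inequality gives the second claim. ∎

**Proposition 3.** *There is a constant $H$ with the following property. Let $h$ be harmonic and nonnegative near $0$, with $h(rz)>0$ for all small $r$. Then*
$$\sup_{\Sigma_r}h\le H\inf_{\Sigma_r}h\qquad\text{for all small }r.$$

How small $r$ must be may depend on $h$, but $H$ does not.

*Proof.* Let $H_1$ be the constant of Lemma 1(a) for the segment $[z,2z]$. Fix $\epsilon$ so small that Lemma 2 applies, $z\in\Gamma_\epsilon$, and $C_0\epsilon\le1/(4H_1)$. Let $H_2$ be the constant of Lemma 1(a) for $\Gamma_\epsilon$.

Put $M(r)=\sup_{\Sigma_r}h$. For small $r$, applying (4) at the hitting time of $\Sigma_{2r}$ shows that $h(y)\le M(2r)$ for $0<|y|\le2r$.

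Now apply (4) at the time $T$ of Lemma 2, and split according to whether $\xi_T\in r\Gamma_\epsilon$. For small $r$ and $x\in\Sigma_r$,
$$E_x[e^{-\beta T};\,\xi_T\in r\Gamma_\epsilon]\ge1-\beta E_xT-C_0\epsilon\ge\tfrac12.$$
Hence there is a small $r_0>0$ such that
$$\frac{h(rz)}{2H_2}\le h(x)\le H_2\,h(rz)+\frac{M(2r)}{4H_1}\qquad(r\le r_0,\ x\in\Sigma_r).\tag{5}$$
Put $q(r)=M(r)/h(rz)$. Since $h(2rz)\le H_1h(rz)$, the upper bound in (5) gives
$$q(r)\le H_2+\tfrac14q(2r)\qquad(r\le r_0).$$
The function $q$ is bounded on $[r_0,2r_0]$, because $h$ is bounded and $h(rz)\ge h(r_0z)/H_1>0$ there. Iterating, we get $q(r)\le2H_2$ for all small $r$. With the lower bound in (5), this proves the claim for $H=4H_2^2$. ∎

## 4. Uniqueness

**Proposition 4.** *The measure $\pi(f)=E\int_0^\infty e^{-\beta t}f(X_t)\,dt$ is the same for all solutions $X$ with $X_0=0$.*

*Proof.* The occupation density formula for the first coordinate $X^1$ gives $\int\mathbf 1_{\{X^1_t=0\}}\,d\langle X^1\rangle_t=0$. On $\{X_t=0\}$ we have $d\langle X^1\rangle_t=(\sigma\sigma^T)_{11}(0)\,dt$, and this coefficient is positive. Therefore
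$$\pi(\{0\})=0.\tag{6}$$

For $\rho>0$ put $\theta_0=0$ and
$$\tau_i=\inf\{t\ge\theta_{i-1}:|X_t|=\rho\},\qquad\theta_i=\inf\{t\ge\tau_i:X_t=0\}.$$
By continuity $\tau_i\to\infty$, and $|X|\le\rho$ outside the intervals $[\tau_i,\theta_i)$. Define a measure on $\Sigma_\rho$ by $m_\rho=\sum_{i\ge1}E[e^{-\beta\tau_i};X_{\tau_i}\in\cdot\,]$. By (R), every bounded Borel $f\ge0$ that vanishes on $\overline B_\rho$ satisfies
$$\pi(f)=\int_{\Sigma_\rho}Uf\,dm_\rho.\tag{7}$$
The measure $m_\rho$ might depend on $X$. We eliminate it by taking a ratio.

Let $0\le f\le1$ vanish near $0$. Take $R$ so small that $f\le f_R$ and Lemma 1(b) holds. Put $u=Uf$ and $v=Uf_R$. Proposition 3 applies to $v$, so $v>0$ near $0$. The number
$$L=L(f,R)=\liminf_{x\to0}\frac{u(x)}{v(x)}\in[0,1]$$
depends only on the killed process.

Let $\eta>0$. The function $w=u-(L-\eta)v$ is harmonic and positive near $0$, and $w(x)\le2\eta v(x)$ at points $x$ arbitrarily close to $0$. Take such a point with $\rho=|x|$ small. Proposition 3, applied to $w$ and to $v$, gives
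$$0\le w(y)\le Hw(x)\le2\eta Hv(x)\le2\eta H^2v(y)\qquad(y\in\Sigma_\rho).$$
Integrate against $m_\rho$ and use (7):
$$0\le\pi(f)-(L-\eta)\pi(f_R)\le2\eta H^2\pi(f_R).$$
Letting $\eta\to0$ gives $\pi(f)=L(f,R)\,\pi(f_R)$. By (6), $\pi(f_R)\to1/\beta$ as $R\to0$. Hence
$$\beta\,\pi(f)=\lim_{R\to0}L(f,R),$$
which does not depend on $X$. Together with (6), this determines $\pi$. ∎

*Proof of Theorem A(a).* What remains is the standard argument of Stroock and Varadhan. Let $X$ be any solution, $\tau$ a finite stopping time, and $\theta=\inf\{t\ge\tau:X_t=0\}$. Conditioned on any non-null event of $\mathcal F_\theta$ contained in $\{\theta<\infty\}$, the process $X_{\theta+\cdot}$ is a solution started at $0$. Splitting at $\theta$ and using (R) and Proposition 4, we get
$$E\Big[\int_0^\infty e^{-\beta t}f(X_{\tau+t})\,dt\,\Big|\,\mathcal F_\tau\Big]=V_\beta f(X_\tau),\qquad V_\beta f:=Uf+(1-\beta U1)\,\pi(f).$$
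(If no solution starts at $0$, then $\theta=\infty$ a.s. and we put $\pi=0$.) The operators $V_\beta$, $\beta>0$, do not depend on $X$ or $\tau$. Successive conditioning gives
$$E\Big[\int_{\mathbb R_+^k}\prod_{j=1}^ke^{-\beta_js_j}f_j(X_{\tau+s_1+\dots+s_j})\,ds\,\Big|\,\mathcal F_\tau\Big]=V_{\beta_1}\big(f_1V_{\beta_2}(f_2\cdots V_{\beta_k}f_k)\big)(X_\tau).$$
Let the $\beta_j$ range over the positive rationals and the $f_j$ over a countable dense subset of $C(\overline D)$. By uniqueness of Laplace transforms, these countably many functionals determine a law on continuous paths. So the conditional law of $X_{\tau+\cdot}$ given $\mathcal F_\tau$ is a function of $X_\tau$, and it is the same function for all $X$ and $\tau$. This is the strong Markov property, and $\tau=0$ gives uniqueness in law. ∎

## 5. Natural solutions and existence

Assume (C1)–(C3). By the martingale characterization of semimartingale characteristics ([JS], Theorem II.2.42), the martingale condition (2) is equivalent to
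$$Y=Y_0+Z+J,\qquad Z_t=\int_0^tb(Y_s)\,d\lambda_s+N_t,\qquad J_t=\int_{[0,t]\times\mathbb S}p\,\Lambda(ds,dp),\tag{8}$$
where $N$ is a continuous martingale with bracket $\int\sigma\sigma^T(Y)\,d\lambda$. Both $\lambda$ and $J$ are $1$-Lipschitz. In particular $Y$ is continuous.

**Lemma 5.** *For every controlled solution, $\lambda$ is a.s. strictly increasing and unbounded.*

*Proof.* Almost surely, $Z$ is constant on every interval on which $\lambda$ is constant, and $Z$ converges at infinity if $\lambda$ is bounded. Fix such a path and suppose the conclusion fails. Then there are intervals $[t_k,t_k+\delta]$ of fixed length, possibly all equal, on which the oscillations of $\lambda$ and $Z$ tend to $0$.

Along a subsequence, $Y_{t_k+\cdot}$ converges uniformly on $[0,\delta]$ to a path $y$, whose increments are the limits of those of $J_{t_k+\cdot}$. The time marginal of $\Lambda$, shifted by $t_k$, converges to Lebesgue measure on $[0,\delta]$. The support condition on $\Lambda$ therefore shows that $y$ stays in $\partial D$, and that $y'=g(y)$ wherever $y\ne0$.

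A curve in $\partial D\setminus\{0\}$ has $y'\cdot n=0$, whereas $g\cdot n>0$. So $y\equiv0$. By (C3) and the compactness of $\Xi$, there is $c>0$ such that $e\cdot p\ge c$ for all $(x,p)\in\Xi$ with $x$ near $0$. Hence $0=e\cdot(y_\delta-y_0)\ge c\delta$, a contradiction. ∎

*Proof of Theorem A(b).* Given a solution of (1), let $\lambda$ be the inverse of $t\mapsto t+\ell_t$, and put
$$Y=X\circ\lambda,\qquad\Lambda(ds,dp)=\delta_{\gamma(\lambda_s)}(dp)\,d(\ell\circ\lambda)_s.\tag{9}$$
This triple satisfies (8), so it is a controlled solution, and $X=Y\circ\lambda^{-1}$.

Now take any controlled solution. By Lemma 5, the time change $\lambda^{-1}$ is finite and continuous, so it preserves continuous local martingales. Thus $X=Y\circ\lambda^{-1}$ is a natural solution. It remains to check that it solves (1).

The local martingale $N\circ\lambda^{-1}$ has bracket $\int\sigma\sigma^T(X)\,dt$. It therefore equals $\int\sigma(X)\,dW$ for a Brownian motion $W$ on an extension of the space. For a.e. $s$, we have $\dot J_s=0$ if $Y_s\in D$, and $\dot J_s\in G(Y_s)$ otherwise, because $G(Y_s)$ is a closed convex cone. So (1) holds with $\ell$ the variation of $J\circ\lambda^{-1}$ and $\gamma=(\dot J/|\dot J|)\circ\lambda^{-1}$. ∎

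*Proof of Theorem A(c).* By the preceding proof, it suffices to construct a controlled solution with a given initial law $\nu$. Choose the unit vector $z$ in $G(0)\cap K$. By (3), the segment $[0,\rho z]$ lies in $\overline D$ for small $\rho$. Starting with law $\nu$, build $(Y^\rho,\lambda^\rho,\Lambda^\rho)$ by alternating two rules.

- From a point other than $0$, run $\xi$ with a fresh Brownian motion, on the clock $t+\ell_t$ as in (9). If its lifetime on this clock is finite, then every term of (1) converges as $t\uparrow\zeta$, so the path arrives at $0$.
- From $0$, move to $\rho z$ along the segment at unit speed, with $\lambda^\rho$ constant and $\Lambda^\rho(ds,dp)=ds\,\delta_z(dp)$.

Each use of the second rule takes time $\rho$, so the triple is defined for all time. It satisfies (8), and it has every property of a controlled solution except the support condition. In its place, since $(0,z)\in\Xi$, we have
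$$\int_{[0,t]\times\mathbb S}\operatorname{dist}\big((Y^\rho_s,p),\Xi\big)\,\Lambda^\rho(ds,dp)\le\rho t.\tag{10}$$

By (8), $E|Y^\rho_t-Y^\rho_s|^4\le C|t-s|^2$ for $|t-s|\le1$, uniformly in $\rho$. The $\lambda^\rho$ are $1$-Lipschitz. The $\Lambda^\rho$ lie in the vaguely compact set of measures whose time marginal is at most Lebesgue measure. So the triples are tight. Let $(Y,\lambda,\Lambda)$ be a limit in law as $\rho\to0$.

For fixed $t$, the expression (2), the integral in (10), and $\lambda_t+\Lambda([0,t]\times\mathbb S)$ are bounded continuous functions of such triples. Hence the martingale property, for the filtration generated by the triple, and the clock identity pass to the limit. Since $\Xi$ is closed, (10) gives the support condition. ∎

## 6. The reverse ergodic theorem

*Proof of Theorem B.* Taking $x=y$ in (ii) gives $h_k\ge\epsilon_0^k$. Put $u_k=Q_k\cdots Q_1f$, with $u_0=f$. Let $I_k$ be the smallest closed interval containing the values of $u_k/h_k$. The ratio $\mu(u_k)/\mu(h_k)$ lies in $I_k$.

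Write $I_{k-1}=[a,a+\Delta]$. The functions
$$v=u_{k-1}-ah_{k-1},\qquad w=(a+\Delta)h_{k-1}-u_{k-1}$$
are nonnegative, with sum $\Delta\, h_{k-1}$. Applying $Q_k$ to them shows that $I_k\subset I_{k-1}$. For $x,y\in E_k$, conditions (ii) and (i) and the bound $h_k\le\sup h_{k-1}$ give
$$\Delta+\frac{u_k(x)}{h_k(x)}-\frac{u_k(y)}{h_k(y)}=\frac{Q_kv(x)}{h_k(x)}+\frac{Q_kw(y)}{h_k(y)}\ge\frac{\epsilon_0\inf(v+w)}{\sup h_{k-1}}\ge c_0\epsilon_0\Delta.$$
So $|I_k|\le(1-c_0\epsilon_0)|I_{k-1}|$. Take $C(f)$ to be the common point of the nested intervals $I_k$. ∎

**Remark.** We did not need the bound $\alpha^*<1$ ([CK], Theorem A.10), but it too has a short proof. Suppose $\alpha^*>0$. Under the hypotheses of [CK], the papers [VW, KW] provide a positive function $\Psi\in C^2(\overline K\setminus\{0\})$, homogeneous of degree $\alpha^*$, that solves Laplace's equation in $K$ and has $\bar g\cdot\nabla\Psi=0$ on $\partial K\setminus\{0\}$.

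Let $c$ be the maximum of $e\cdot x/\Psi(x)$ over $\overline{\mathcal S}$, attained at $x_0$. By (C3), $c>0$. The function $w=c\Psi-e\cdot x$ solves Laplace's equation and has $\bar g\cdot\nabla w<0$ on $\partial K\setminus\{0\}$. So it has no local minimum in $\overline K\setminus\{0\}$. Since $w(0)=0$ and $w\ge0$ on $\overline{\mathcal S}$, it follows that
$$0<w(x_0/2)=(2^{-\alpha^*}-2^{-1})\,e\cdot x_0.$$
Hence $\alpha^*<1$.
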